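\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorems*}{Main Theorems}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\ETR}{\mathrm{ETR}}
\newcommand{\ATR}{\mathrm{ATR}}
\newcommand{\CA}{\Pi^1_1\text{-}\mathrm{CA}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\str}[1]{\langle #1\rangle}

\title{Kernels and the determinacy of class games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gitman and Hamkins proved that clopen determinacy for class games yields a
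satisfaction class, that it is equivalent over $\GBC$ to elementary
transfinite recursion $\ETR$, and that open determinacy follows from
$\Pi^1_1$-comprehension. We give short proofs of all their main theorems. By
strategy stealing, the first replies of a winning strategy in a suitable game
form a kernel of any given well-founded graph, and truth predicates and
solutions of recursions can be read directly from kernels. Open determinacy
follows from Zermelo's tower argument, with no use of class choice or
constructibility.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Open games on a set are determined, but when the players may choose
their moves from a proper class, determinacy becomes a strong class-existence
principle. Gitman and Hamkins~\cite{GH} located it between G\"odel-Bernays set
theory $\GBC$, which includes a global well-order, and Kelley-Morse set theory
$\KM$. Our purpose is to derive their results from a few elementary facts about
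directed graphs.

A \emph{game} is given by a nonempty class $X$ and a class
$A\subseteq X^\omega$. Players I and II take turns choosing elements of $X$,
and I wins just when the resulting play lies in $A$. Strategies are class
functions $X^{<\omega}\to X$, and the game is \emph{determined} if some player
has a winning one. It is \emph{open} for a player if each play won by that
player has a finite initial segment all of whose extensions are won by that
player, and \emph{clopen} if it is open for both. A strategy need only succeed
in one play at a time, whereas a truth predicate or the solution of a recursion
must be globally coherent.

\begin{question}
How directly can a coherent class be extracted from a winning strategy?
\end{question}

\noindent We shall see that, in the right game, it suffices to collect the
strategy's first moves. Here are the results to be proved, with $\CA$ denoting
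$\Pi^1_1$-comprehension, or equivalently $\Sigma^1_1$-comprehension.

\begin{maintheorems*}[Gitman and Hamkins]\
\begin{enumerate}
\item There is a first-order definable clopen class game in which, provably in
$\ZFC$, neither player has a winning strategy definable from parameters.
\item Over $\GBC$, this game is determined exactly when first-order truth has a
satisfaction class.
\item Hence $\GBC$ with clopen determinacy proves $\Con(\ZFC)$, its iterates
$\Con^\alpha(\ZFC)$, and indeed that $V$ is the union of an elementary chain of
models $V_\theta$ of $\ZFC$.
\item Over $\GBC$, clopen determinacy is equivalent to $\ETR$. The theories
$\GBC+\ETR$, $\GBC+\CA$ and $\KM$, if consistent, strictly increase in strength.
\item $\GBC+\CA$ proves open determinacy for class games.
\end{enumerate}
\end{maintheorems*}

Statements (1)--(3) are theorems~\ref{T.definable} and~\ref{T.truth}, statement
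(4) is theorems~\ref{T.ETR} and~\ref{T.strict}, and statement (5) is
theorem~\ref{T.open}. No result of~\cite{GH} is assumed. We use Tarski's theorem
that no satisfaction class for $V$ is definable from set parameters, and the
reflection theorem that a true first-order statement about a class holds of its
restriction to some $V_\theta$. The few other textbook facts are stated where
they are needed.

\section{A broader context}

The model for these results is Steel's theorem that clopen determinacy on
$\omega$ is equivalent to $\ATR_0$; see~\cite[\S V.8]{Simpson}. For classes,
Gitman and Hamkins obtain $\ETR$ from a game in which an interrogator questions
a truth-teller about a purported solution. A reflection argument defeats the
interrogator, nested inductions on stages and formulas show that the
truth-teller's answers do not depend on the play, and the argument is then
revisited with a clock that makes the game clopen.\footnote{The clock needs
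care. The version of~\cite{GH} used here has the interrogator announce a natural
number bounding the length of play. Such games are determined already under
$\ETR_{\Ord}$, which is strictly weaker than $\ETR$~\cite{GHHSW}, so a longer
clock is required.} Frittaion and Genovesi~\cite{FG}, working over a weak set
theory, recently gave another route. They obtain bisimulations of well-founded
trees from a game, and recursion from bisimulations, representing truth values
by trees built by recursion on formulas. The proof below has no reflection
argument, clock, coherence induction or coding of truth values by trees.

Its ingredients have precedents. Kernels go back to von Neumann and
Morgenstern~\cite{NM}. The closest relative of lemma~\ref{L.kernel} is
Schweber's theorem~\cite{Schweber} that clopen determinacy for games on the
reals amounts, given a choice principle, to the existence of win-lose labelings
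of well-founded trees, and these labelings are kernels. Letting one player name
a position and the other pick a side is a familiar device, and the strategy
stealing is that used for Chomp~\cite{Gale}. Bezem, Grabmayer and
Walicki~\cite{BGW} relate kernels to models of infinitary propositional
theories, and Schmerl~\cite{Schmerl} presents truth classes for arithmetic as
the kernels of a graph of sentences. Lemma~\ref{L.truth} is a variant of his
observation. The arithmetic analogue of the equivalence between kernels and
recursion is, as we recall it, due to H.~Friedman.

For open determinacy, Gitman and Hamkins first assume a class choice principle,
and then remove it by extending the constructible hierarchy past $\Ord$.
Sato~\cite{Sato15,Sato20} analyzes inductive definitions over $\GBC$ and their
relation to open determinacy, obtaining finer information than we need. We
instead build a single well-order by the argument of Zermelo~\cite{Zermelo}, in
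the form given by Kneser~\cite{Kneser}. What is offered here is the combination
of these ideas into a short and complete proof.

\section{The kernel game}

We begin with statements (1)--(3).

\begin{theorem}\label{T.definable}
There is a clopen class game, definable without parameters, for which $\ZFC$
proves of each formula that it does not define a winning strategy for either
player, with any parameters.
\end{theorem}

\begin{theorem}\label{T.truth}
In $\GBC$, the same game is determined if and only if there is a satisfaction
class for $\str{V,\in}$. In that case $V$ is the union of an elementary chain of
models $V_\theta\models\ZFC$, and $\Con(\ZFC)$ and its iterates
$\Con^\alpha(\ZFC)$ hold.
\end{theorem}

A \emph{graph} is a class of vertices with a binary class relation $\to$. If
$p\to q$, we call $q$ an \emph{option} of $p$. The graph is \emph{well-founded}
if there is no infinite path $p_0\to p_1\to\cdots$. Since such a path is a set,
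this is a first-order property, and by global choice it is equivalent to the
existence of minimal elements in nonempty subclasses. A \emph{kernel} is a class
$K$ of vertices such that for every vertex $p$,
\[
 p\in K\quad\Longleftrightarrow\quad\text{no option of $p$ is in $K$.}
\]

In \emph{the game at $p$} on a well-founded graph, the players alternately
extend a path starting from $p$, and the first who fails to play an option of
the current vertex loses. This is a clopen game with $X=V$. Call $p$
\emph{safe} if II has a winning strategy in it. This second-order notion will
never be used to define a class. We make three observations.
\begin{enumerate}
\item[(a)] \emph{If $\tau$ wins for II at $p$ and $p\to q$, then the reply of
$\tau$ to $q$ is a safe option of $q$.} The reply must be legal, and the rest of
$\tau$ witnesses its safety.
\item[(b)] \emph{A safe vertex has no safe option.} Otherwise I could win by
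moving to the safe option and following its strategy. Both players would have
winning strategies, and the play in which both follow them would have two
winners.
\item[(c)] \emph{In $\GBC$, if there is a kernel $K$, then the game at each $p$
is determined.} From outside $K$ one can move into $K$, taking the least such
move in the global well-order, and every legal answer leads out of $K$ again. A
player who does this is never stuck and therefore wins. So I wins if
$p\notin K$, and II wins if $p\in K$.
\end{enumerate}

Given a well-founded graph $G$, add a new root $\rho$ and a new vertex $p^*$ for
each old vertex $p$, with the arrows
\[
 \rho\to p^*,\qquad p^*\to p,\qquad p^*\to q\quad\text{whenever }p\to q.
\]
The enlarged graph is still well-founded. The \emph{kernel game} of $G$ is the
game at $\rho$. Thus I names a vertex, II either leaves it alone or makes one
move from it, and play continues in $G$.

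\begin{lemma}\label{L.kernel}
In $\GBC$, the kernel game of $G$ is determined if and only if $G$ has a kernel.
The forward implication does not use global choice.
\end{lemma}

\begin{proof}
If I had a winning strategy, its opening move $p^*$ would be safe. Applying (a)
to $p^*\to p$, we would find a safe option $q$ of $p$. But $q$ is also an option
of $p^*$, contrary to (b).

So if the game is determined, then II has a winning strategy $\tau$. Let
\[
 K=\set{\tau(p^*)\mid p\text{ is a vertex of }G}
\]
be the class of its first replies. These are safe by (a), and so by (b) no
member of $K$ has an option in $K$. If $p\notin K$, then $\tau(p^*)\neq p$, so
$\tau(p^*)$ is an option of $p$ in $K$. Thus $K$ is a kernel.

Conversely, if $K$ is a kernel of $G$, then every $p^*$ has an option in $K$. So
$K\cup\{\rho\}$ is a kernel of the enlarged graph, and (c) applies.
\end{proof}

We turn to truth. \emph{Sentences} are coded as sets, may contain arbitrary sets
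as parameters, and are built by $\neg,\wedge,\forall$ from atomic formulas in
$\in$, $=$ and possibly predicates for some given classes. A \emph{satisfaction
class} is a class $\Tr$ of sentences whose atomic members are exactly the true
atomic sentences, and for which
\begin{align*}
 \neg\psi\in\Tr&\iff\psi\notin\Tr,\\
 \psi\wedge\chi\in\Tr&\iff\psi\in\Tr\text{ and }\chi\in\Tr,\\
 \forall x\,\psi(x)\in\Tr&\iff\psi(a)\in\Tr\text{ for every set }a.
\end{align*}
(Versions using $\exists$ or variable assignments are interdefinable with this
one.) For each formula $\varphi$ of the metatheory, finitely many applications
of these clauses show that $\varphi(\vec a)\in\Tr$ just in case
$\varphi(\vec a)$ holds.

The vertices of the \emph{truth graph} are all sentences except the false atomic
ones. Its arrows lead from an assertion to the objections against it:
\begin{equation}\label{E.arrows}
\begin{array}{l|l}
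 \text{vertex}&\text{options}\\ \hline
 \text{atomic}&\text{none}\\
 \neg\psi&\psi,\text{ if it is a vertex}\\
 \psi\wedge\chi&\neg\psi\text{ and }\neg\chi\\
 \forall x\,\psi(x)&\neg\psi(a),\text{ for every set }a
\end{array}\tag{$*$}
\end{equation}

\begin{lemma}\label{L.truth}
The truth graph is well-founded, and its kernels are exactly the satisfaction
classes.
\end{lemma}

\begin{proof}
Weigh a sentence by counting $1$ for each $\neg$ and $2$ for each $\wedge$ or
$\forall$. Every arrow lowers the weight, so there is no infinite path. At
atomic sentences and negations, the kernel condition is precisely the
satisfaction condition. Given the clause for negation, so that
$\neg\psi\notin K$ means $\psi\in K$, the same is true at conjunctions and
universal sentences.
\end{proof}

\begin{proof}[Proof of theorems~\ref{T.definable} and~\ref{T.truth}]
Take the kernel game of the truth graph of $\str{V,\in}$. By the two lemmas, it
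is determined just in case there is a satisfaction class. The definable classes
of a model of $\ZFC$ satisfy all of $\GBC$ except perhaps global choice, which
the forward implication does not use. So a definable winning strategy would give
a definable satisfaction class, contradicting Tarski's theorem.

The remaining claims follow in the usual way. Let $\Tr$ be a satisfaction class.
By class replacement, there are unboundedly many limit ordinals $\theta>\omega$
such that whenever a sentence $\forall x\,\psi(x)\notin\Tr$ has parameters in
$V_\theta$, some $a\in V_\theta$ has $\psi(a)\notin\Tr$. By induction on
formulas, satisfaction in such a $V_\theta$ agrees with $\Tr$, so these
structures form an elementary chain. All axioms of $\ZFC$ but replacement hold
in them automatically. If $V_\theta\models\forall x\in u\,\exists!y\,\psi(x,y)$,
then $\set{(x,y)\mid x\in u,\ \psi(x,y)\in\Tr}$ is a function on $u$, whose
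range is a set. Hence $\exists v\,\forall x\in u\,\exists y\in v\,\psi(x,y)$
belongs to $\Tr$ and holds in $V_\theta$. This covers every coded formula
$\psi$, standard or not, so $V_\theta\models\ZFC$.

Finally, along any computable well-order let
$\ZFC_\alpha=\ZFC+\set{\Con(\ZFC_\beta)\mid\beta<\alpha}$. Since $V_\theta$
satisfies all true arithmetic sentences, induction on $\alpha$ shows that it
satisfies each $\ZFC_\alpha$. So all these theories are consistent, which is
what the assertions $\Con^\alpha(\ZFC)$ say.
\end{proof}

\section{Clopen determinacy, kernels and ETR are equivalent}

Let $\lhd$ be a well-founded relation on a class $I$. For
$F\subseteq I\times V$, write $F_b=\set{x\mid(b,x)\in F}$ and
$F\restrict b=\set{(c,y)\in F\mid c\lhd b}$. The scheme $\ETR$ of
\emph{elementary transfinite recursion} says that for every such relation, every
class $Z$ and every first-order formula $\varphi$, there is
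$F\subseteq I\times V$ with
\[
 F_b=\set{x\mid\varphi(x,b,F\restrict b,Z)}\qquad\text{for all }b\in I.
\]

To pass from arbitrary games to graphs, call a position $p\in X^{<\omega}$
\emph{hopeless} if the player to move at $p$ loses every play extending $p$. In
the \emph{position graph} on $X^{<\omega}$, a hopeless position has no options,
and any other position has all its one-move extensions as options. Directly from
the definition of openness, we have:
\begin{enumerate}
\item[(d)] \emph{If a play is won by a player for whom the game is open, then
all its sufficiently long initial segments with the loser to move are hopeless.}
\end{enumerate}

\begin{theorem}\label{T.ETR}
The following are equivalent over $\GBC$.
\begin{enumerate}
\item Every clopen class game is determined.
\item Every well-founded class graph has a kernel.
\item $\ETR$.
\end{enumerate}
\end{theorem}

\begin{proof}
($1\to2$) This follows from lemma~\ref{L.kernel}.

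($2\to1$) The position graph of a clopen game is well-founded by (d), so it has
a kernel. By (c), one player wins the graph game at the empty position. That is,
this player can force the opponent into a hopeless position, and so wins the
original game.

($3\to2$) Let $q\lhd p$ mean $p\to q$, and solve the recursion in which $F_p=V$
if $F\restrict p$ is empty, and $F_p=\varnothing$ otherwise. Then
$\set{p\mid F_p\neq\varnothing}$ is a kernel.

($2\to3$) Fix $I$, $\lhd$, $Z$ and $\varphi$. Consider sentences with a
predicate for $Z$ and a new binary predicate $\dot F$, and let $\varphi_{c,y}$
be the sentence $\varphi(y,c,\dot F,Z)$. We put a copy of the truth graph at
each level $b\in I$. The vertices are the pairs $(b,\psi)$ with $\psi$ a
sentence, omitting those where $\psi$ is a false atomic sentence of
$\str{V,\in,Z}$, and those where $\psi$ is $\dot F(c,y)$ and $c\lhd b$ fails.
Within a level the arrows are given by~\eqref{E.arrows}. Between levels we add
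\[
 \bigl(b,\dot F(c,y)\bigr)\to\bigl(c,\neg\varphi_{c,y}\bigr)
 \qquad\text{for }c\lhd b.
\]
A path changes level only finitely often, since $\lhd$ is well-founded, and
within a level the weight decreases. So the graph is well-founded and has a
kernel $K$. Let
\[
 F=\set{(c,y)\in I\times V\mid\varphi_{c,y}\in K_c}.
\]
As in lemma~\ref{L.truth}, each slice $K_b$ obeys the clauses for
$\neg,\wedge,\forall$ and is correct on the atomic sentences of $\str{V,\in,Z}$.
For the other atomic sentences,
\[
 \dot F(c,y)\in K_b
 \iff c\lhd b\text{ and }\neg\varphi_{c,y}\notin K_c
 \iff (c,y)\in F\restrict b.
\]
Thus $K_b$ is a satisfaction class for $\str{V,\in,Z,F\restrict b}$, and
therefore
\[
 x\in F_b\iff\varphi_{b,x}\in K_b\iff\varphi(x,b,F\restrict b,Z).\qedhere
\]
\end{proof}

Gitman and Hamkins list one further equivalent, related to work of
Fujimoto~\cite{Fujimoto}. The Main Theorems do not require it, but it now takes
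only a few lines. An \emph{iterated truth predicate} along a class well-order
$\str{I,\lhd}$, relative to $Z$, is a class $T\subseteq I\times V$ such that
each $T_b$ is a satisfaction class for $\str{V,\in,Z,T\restrict b}$.

\begin{theorem}
Over $\GBC$, the principle $\ETR$ holds if and only if there are iterated truth
predicates along all class well-orders, relative to all classes.
\end{theorem}

\begin{proof}
Given $\ETR$, repeat the last construction, taking $\varphi_{c,y}$ to be $y$
when $y$ is a sentence and $\varnothing\in\varnothing$ otherwise. Then $F=K$, so
$K$ is an iterated truth predicate.

Conversely, let $G$ be a well-founded graph. The Kleene-Brouwer order derived
from the global well-order is a well-order of the finite paths in $G$ that puts
each path above its proper extensions. As in~\cite{HW}, let $h(p)$ be the least
path ending at $p$, so that $p\to q$ implies $h(q)<h(p)$. Let $T$ be an iterated
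truth predicate along this order, relative to a class coding $G$ and $h$. Write
$e[q]$ for the sentence obtained by substituting the parameters $e$ and $q$ into
the two-variable formula $e$, and let $\lambda(e,p)$ say that no option $q$ of
$p$ satisfies $\dot T(h(q),e[q])$. Then $\lambda[p]\in T_{h(p)}$ just in case no
option $q$ of $p$ has $\lambda[q]\in T_{h(q)}$. So
$\set{p\mid\lambda[p]\in T_{h(p)}}$ is a kernel, and theorem~\ref{T.ETR} applies.
\end{proof}

\section{Proving open determinacy by Zermelo's argument}

The open player in an open game cannot be content with remaining in good
positions, but must make progress. We shall therefore construct the good
positions together with a well-order along which to descend.

\begin{theorem}\label{T.open}
$\GBC+\CA$ proves that every open class game is determined.
\end{theorem}

\begin{proof}
Call the players Open and Closed, the game being open for Open. By prefixing an
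irrelevant move if necessary, assume that Closed moves first. Work in the
position graph. For a class $U$ of positions, let $\nxt(U)$ be the least
position $p\notin U$ in the global well-order such that every option of $p$ has
an option in $U$, if there is such a $p$. A \emph{tower} is a class of positions
with a well-order $\prec$, not necessarily set-like, in which every member $p$
satisfies
\[
 p=\nxt(\set{r\mid r\prec p}).
\]
Being a tower is a first-order property, because well-foundedness is.

Of any two towers, one is an initial segment of the other. To see this, let $C$
be the class of common members that have the same predecessors, in the same
order, in both. This is a common initial segment. If it were proper in both
towers, then the first element beyond $C$ would in each be $\nxt(C)$, which
would therefore belong to $C$, a contradiction.

By $\Sigma^1_1$-comprehension, we may form the union $\str{W,\prec}$ of all
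towers. Every tower is an initial segment of this union, which is consequently
itself a tower. Moreover $\nxt(W)$ is undefined, since otherwise we could append
it and obtain a tower not contained in $W$. These two facts give:
\begin{enumerate}
\item[(i)] If $p\in W$, then every option of $p$ has an option $r\in W$ with
$r\prec p$.
\item[(ii)] If $p\notin W$, then some option of $p$ has no option in $W$.
\end{enumerate}
In the strategies below, a player takes the least move of the indicated kind,
and a fixed default move if there is none.

If the empty position is in $W$, let Open reply according to (i). Until Closed
faces a hopeless position, the positions at Closed's turns descend in $\prec$.
This cannot continue forever, so Open wins.

If the empty position is not in $W$, let Closed move according to (ii). After
such a move, either Open faces a hopeless position and loses, or Open's reply is
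again outside $W$. If the latter always happens, then Closed never faces a
hopeless position, since positions outside $W$ have options. By (d), Closed wins
in this case too.
\end{proof}

\section{The strength of the theories}

By theorems~\ref{T.ETR} and~\ref{T.open}, the theory $\GBC+\CA$ proves $\ETR$,
and it is a subtheory of $\KM$. It remains to see that both inclusions are
strict. For the first we adapt to kernels the coded-model argument of
Sato~\cite{Sato14}, also presented in~\cite{GH}. The second is the classical
argument from full induction to consistency; see~\cite{KL}. We use G\"odel's
second incompleteness theorem, the finite axiomatizability of $\GBC$, and
Gentzen's theorem that every provable sequent of first-order logic has a
cut-free proof, in which only subformulas of that sequent occur.

\begin{theorem}\label{T.strict}
$\GBC+\CA$ proves $\Con(\GBC+\ETR)$, and $\KM$ proves $\Con(\GBC+\CA)$. Hence
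each of $\GBC+\ETR$ and $\GBC+\CA$, if consistent, is strictly weaker than the
next theory.
\end{theorem}

\begin{proof}
Work first in $\GBC+\CA$. Well-founded graphs have kernels, and these are
unique, since a vertex where two kernels disagree has an option where they
disagree. In particular, each $\str{V,\in,Z}$ has a unique satisfaction class
$\Tr(Z)$. Call a class \emph{$Z$-definable} if it is
$\set{a\mid\psi(a)\in\Tr(Z)}$ for some formula $\psi$ with set parameters. These
classes include $Z$ and are closed under first-order definitions. Using
$\Tr(Z)$, form the disjoint union of all $Z$-definable well-founded graphs,
indexed by their definitions, and let $Z'$ be its kernel. The kernel of each
summand is a slice of $Z'$. One summand is the truth graph for $Z$, so $\Tr(Z)$,
and with it every $Z$-definable class, is $Z'$-definable.

Let $Z_0$ be a global well-order and $Z_{n+1}=Z_n'$. It is a first-order
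property of a class that it codes the sequence $\str{Z_k,\Tr(Z_k)\mid k\leq n}$.
By $\Sigma^1_1$-comprehension, the $n$ for which there is such a class form a
set, which by induction is $\omega$. These sequences cohere by uniqueness, so
$\Sigma^1_1$-comprehension gives a class coding the whole sequence. Hence the
classes that are $Z_n$-definable for some $n$ are the slices of a single class
$S$. This family is closed under first-order definitions, contains a global
well-order, and contains a kernel for each of its well-founded graphs. Together
with $V$, it therefore satisfies the finitely many axioms of $\GBC$ and
statement (2) of theorem~\ref{T.ETR}. That is one first-order assertion about
$S$. Reflecting it gives a set model, which satisfies $\GBC+\ETR$ by
theorem~\ref{T.ETR}.

For the second claim, note that $\GBC+\CA$ is axiomatized by a single sentence
$\sigma$. Take the conjunction of $\GBC$, the equality axioms, the existence of
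satisfaction classes for all structures $\str{V,\in,Z,Y}$, and the existence for
each $Z$ of the class
\[
 \set{\psi\mid\exists Y\,\exists T\,
 (T\text{ is a satisfaction class for }\str{V,\in,Z,Y}\text{ and }\psi\in T)}.
\]
This class has a $\Sigma^1_1$ definition, and every class
$\set{a\mid\exists Y\,\varphi(a,Y,Z)}$ with $\varphi$ first-order is first-order
definable from it.

Now work in $\KM$, where $\sigma$ holds. If $\sigma$ were inconsistent, then
$\neg\sigma$ would have a cut-free proof. Its formulas come from the finitely
many subformulas of $\neg\sigma$ by substituting variables. A single
second-order formula therefore defines, by cases, their truth under an
assignment, where an assignment of classes is coded as one class. Since $\KM$
proves induction for all second-order formulas, every sequent in the proof is
true under every assignment. So $\neg\sigma$ holds, a contradiction.

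Strictness follows in both cases from the second incompleteness theorem.
\end{proof}

\section{Questions}

Kernels of well-founded graphs cannot replace the tower in
theorem~\ref{T.open}. Answering a question of Gitman and Hamkins,
Hachtman~\cite{Hachtman} separated open from clopen class determinacy, and
Sato~\cite{Sato20} separated them in consistency strength. Kernels may be more
useful in proving that other principles imply $\ETR$, since they involve no
syntax. For example, Hamkins and Woodin~\cite{HW} ask whether $\ETR$ follows
from the comparability of class well-orders. Over $\GBC$, theorem~\ref{T.ETR}
makes this a combinatorial question, which we do not answer here. If of any two
class well-orders one is isomorphic to an initial segment of the other, must
every well-founded class graph have a kernel?

\end{document}
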